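# Sharp stability of the essential spectrum under degenerate and unbounded perturbations of measurable coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Georgescu and Golénia proved that the essential spectrum of a divergence form operator of order $2m$ on $\mathbb R^n$ is stable under bounded changes of its measurable coefficients that vanish at infinity in the mean. We let the new coefficient $b$ be both unbounded and degenerate, assuming that $b-a$ and $b^{-1}-a^{-1}$ vanish at infinity in the local $L^1$ sense. No essential spectrum is then lost, and we compute the essential norm of the resolvent difference exactly. It is zero if $n\le 2m$. For $n>2m$ it is zero under a weak $L^{n/2m}$ condition on $b^{-1}$. For $n\ge2$ these conditions are the weakest possible among those invariant under local rearrangement. On manifolds with local doubling and Poincaré inequalities we find the optimal decay condition asked for by Georgescu and Golénia, and we also treat metrics that are not quasi-isometric.

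## 1. Introduction

An operator $B$ is a *compact perturbation* of $A$ if their resolvents differ by a compact operator. The essential spectra $\sigma_{\rm ess}$, defined by failure of the Fredholm property, then coincide.

### 1.1 Known results

Ouhabaz and Stollmann [OS] and Liskevich and Vogt [LV] proved stability for scalar second order operators with measurable coefficients, including certain unbounded ones.

For systems of any order with a measurable unperturbed coefficient, the best result I know is [GG, Theorem 7.4]. It requires bounded principal coefficients and both operator domains to lie in $H^m$. Unbounded coefficients are left open at the end of [GG, §7].

Barbatis [Ba, Theorem 4] allows a degenerate and unbounded Hermitian $b$ when $a$ is **constant**. He bounds the norm of the resolvent difference by $C\|b^{-1/2}(b-a)\|_{L^{2s}}$ with $s>n/2m$. This is an $L^s$ condition on the large values of both $b$ and $b^{-1}$. Georgescu [Ge] describes essential spectra through limit operators, for resolvents that are norm continuous under composition with translations. That assumption excludes the concentration phenomenon studied below.

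On manifolds, [GG, Theorems 8.7, 8.8] treat quasi-isometric metrics whose difference exceeds each $\varepsilon>0$ only on a set of finite measure. They assume a compact embedding property and $L^p$ bounds on the gradient of the resolvent. Remark 8.9 there asks for an optimal decay condition. The criteria of [HPW, GT] concern the absolutely continuous spectrum and require smooth quasi-isometric metrics with integrable deviation.

### 1.2 Setting

Write $\mathbb B(x,r)$ for balls and $\operatorname{av}_Ef=\mu(E)^{-1}\int_Ef\,d\mu$. We treat two settings together.

**(E)** $X=\mathbb R^n$ with Lebesgue measure $\mu$, $m\ge1$, and functions take values in $\mathbb C^d$. Put $p=\sigma=1$ and $\nu=n$.

**(M)** $X$ is a connected noncompact $C^1$ manifold of dimension $n$, $m=1$, and functions are scalar. As in [GG, §8], $X$ carries a complete measurable metric $\mathbf g$ and a measure $\mu$, both locally comparable to the Euclidean ones in charts. For some $p\in[1,2)$, $\nu>0$ and $\sigma\in(0,1]$ we assume
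$$\mu(\mathbb B(x,r'))\le C_R(r'/r)^\nu\mu(\mathbb B(x,r))\qquad(0<r\le r'\le R<\infty),$$
$$\operatorname{av}_{\mathbb B(x,\sigma r)}\big|u-\operatorname{av}_{\mathbb B(x,\sigma r)}u\big|\le Cr\big(\operatorname{av}_{\mathbb B(x,r)}|\nabla u|^p\big)^{1/p}\qquad(r\le1,\ u\in W^{1,p}_{\rm loc}).$$

These conditions hold with $p=1$, $\nu=n$ if the Ricci curvature is bounded below, by Bishop–Gromov and [Bu]. By [KZ] they also hold on complete doubling manifolds with an $L^2$ Poincaré inequality, the class for which [GG] verifies its $L^p$ hypothesis. They are preserved on passing to an *equivalent* structure, meaning one whose metric and measure are uniformly comparable to the given ones.

In both settings put $q=p/(2-p)$, so **$q=1$ in (E)**. Let $Du=(\nabla^lu)_{0\le l\le m}$, let $\|\cdot\|$ be the norm of $L^2=L^2(\mu)$, and let $H^m=\{u:Du\in L^2\}$. We use the following notions.

- A function $\omega\in L^1_{\rm loc}$ is *weakly vanishing* if $\operatorname{av}_{\mathbb B(x,1)}|\omega|\to0$ as $x\to\infty$.
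- The *density* of a Borel set is $\operatorname{dens}N=\sup_x\operatorname{av}_{\mathbb B(x,1)}1_N$.
- We write $f\in\mathcal W^s$ if $t^s\operatorname{dens}\{|f|>t\}\to0$ as $t\to\infty$, and $\mathcal W^\infty=L^\infty$.
- The *concentration* of a bounded operator $S$ with values in $L^2$ is
$$\kappa(S)=\lim_{\varepsilon\to0}\ \sup_{\operatorname{dens}N\le\varepsilon}\|1_NS\|.$$

### 1.3 Results

Let $a,b$ be measurable complex matrix functions acting on the values of $\nabla^mu$, and let $\rho>0$ be measurable. Assume that $a$ is bounded with $\operatorname{Re}a\ge c>0$. Assume that almost everywhere $\operatorname{Re}b>0$ and $|\operatorname{Im}\langle b\xi,\xi\rangle|\le\gamma\operatorname{Re}\langle b\xi,\xi\rangle$, with $\gamma$ constant. Our decay hypothesis is
$$|b-a|,\quad |b^{-1}-a^{-1}|^q,\quad|\rho-1|\quad\text{are weakly vanishing.}\tag{H}$$
Define
$$\mathfrak a(u,v)=\int\langle a\nabla^mu,\nabla^mv\rangle+\langle u,v\rangle,\qquad \mathfrak b(u,v)=\int\langle b\nabla^mu,\nabla^mv\rangle+\rho\langle u,v\rangle,$$
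and write $\mathfrak b[u]=\mathfrak b(u,u)$. Let $A$ be the operator of $\mathfrak a$ on $H^m$.

Let $V$ be any closed subspace of the Hilbert space $V_{\max}=\{u\in W^{m,1}_{\rm loc}:\|u\|_V^2:=\operatorname{Re}\mathfrak b[u]<\infty\}$ that contains $W^{m,\infty}_c$. Define $J:V\to L^2$ by $Ju=\rho^{1/2}u$. Let $B$ be the operator of $\mathfrak b|_V$ in $L^2(\rho\mu)$, transported unitarily to $L^2$. Thus $B^{-1}f=Ju$, where $\mathfrak b(u,w)=\langle f,Jw\rangle$ for all $w\in V$. The number
$$\Lambda=\kappa(J)^{-2}\in[1,\infty]$$
is the least energy needed to put unit mass on sets of arbitrarily small density.

**Theorem 1.** *Assume (H).*

(a) *We have $\sigma_{\rm ess}(B)=\sigma_{\rm ess}(A)\cup\Sigma$ with $\Sigma\subset\{|\lambda|\ge\Lambda\}$. If $a,b$ are Hermitian and $\Lambda<\infty$, then $\min\Sigma=\Lambda$.*

(b) *We have*
$$\frac1{(1+\gamma^2)\Lambda}\le\|B^{-1}-A^{-1}\|_{\rm ess}=\kappa(B^{-1})\le\frac1\Lambda .$$
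*In particular, $B$ is a compact perturbation of $A$ if and only if $\Lambda=\infty$.*

(c) *We have $\Lambda=\infty$ in each of the following cases:*

1. *the setting is (E), $\rho=1$ and $n\le2m$;*
2. *$|b^{-1}|\in\mathcal W^s$ and $\rho\in\mathcal W^r$, where $q<s<\infty$, $1<r\le\infty$ and $\frac1s+\frac1r\le\frac{2m}\nu$.*

Thus on $\mathbb R^n$, with $\rho=1$, large values of $b$ need only $L^1$ control. If $n>2m$, it suffices to add $|b^{-1}|\in\mathcal W^{n/2m}$. These conditions cannot be weakened. Let $C_z=z+[0,1)^n$ for $z\in\mathbb Z^n$, and call $\tilde\beta$ a *local rearrangement* of $\beta$ if the two are equimeasurable on every $C_z$.

**Theorem 2.** *Work in (E) with $d=1$, $\rho=1$ and $V=V_{\max}$.*

(a) *Let $n\ge2$, $a=1$, and let $\beta>0$ be scalar with $\beta^{\pm1}\in L^1_{\rm loc}$. Every local rearrangement $b$ of $\beta$ gives a compact perturbation of $A$ if and only if*
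$$\lim_{z\to\infty}\int_{C_z}\big(|\beta-1|+|\beta^{-1}-1|\big)=0\qquad\text{and}\qquad\beta^{-1}\in\mathcal W^{n/2m}.$$

(b) *Let $n>2m$, let $a$ be any coefficient as above, and let $\lambda>1$. There is a bounded $b$ satisfying (H) such that $\lambda\in\sigma_{\rm ess}(B)$, $\ \sup_z\int_{C_z}|b^{-1}|^{n/2m}<\infty$, and $b^{\pm1}-a^{\pm1}\in L^s(\mathbb R^n)$ for all $1\le s<n/2m$.*

The next theorem answers [GG, Remark 8.9] in the setting (M). Laplacians are taken nonnegative.

**Theorem 3.** *Let $\Delta$ be the Laplacian of a structure $(\mathbf g,\mu)$ satisfying (M).*

(a) *If $(\mathbf g',\rho\mu)$ is an equivalent structure and $|\mathbf g'-\mathbf g|_{\mathbf g}+|\rho-1|$ is weakly vanishing, then its Laplacian $\Delta'$ is a compact perturbation of $\Delta$.*

(b) *Let $N$ be a Borel set. All equivalent structures that agree with $(\mathbf g,\mu)$ off $N$ give compact perturbations of $\Delta$ if and only if $1_N$ is weakly vanishing.*

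(c) *Let $n\ge2$, let $\mathbf g$ be smooth with Ricci curvature bounded below, and let $\mu$ be its volume. Let $\mathbf g'$ be a measurable metric with $L^{-2}\mathbf g\le\mathbf g'\le L^2\mathbf g$, where $L\ge1$ is a possibly unbounded function and $L^{n^2}-1$ is weakly vanishing. Then the Laplace–Beltrami operator of $\mathbf g'$, with any form domain $V$ as above, has the same essential spectrum as $\Delta$.*

These results rest on a statement that allows lower order terms and does not require $B$ to be sectorial. Call a sequence $\Phi_k$ *escaping* if $\Phi_k\to0$ in $L^\infty_{\rm loc}$ and $\int\sup_{\mathbb B(x,1)}|\Phi_k|^2\,d\mu(x)$ is bounded. Suprema of functions are essential suprema.

**Theorem 4.** *Let $\mathfrak a(u,v)=\int\langle\mathsf aDu,Dv\rangle$, where $\mathsf a\in L^\infty$ and $\operatorname{Re}\mathfrak a[u]\ge c\|Du\|^2$ on $H^m$. Let $A$ be its operator, and let $B$ be any boundedly invertible operator in $L^2$. Let $\rho>0$ and $\psi\ge0$, with $\rho-1$ and $\psi^q$ weakly vanishing. Suppose that $u_f=\rho^{-1/2}B^{-1}f$ lies in $W^{m,1}_{\rm loc}$ for every $f\in L^2$, and that*

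- (W1) $\|(1+\psi)^{-1/2}\nabla^mu_f\|\le C\|f\|$;
- (W2) *$\mathfrak a(u_{f_k},w_k)-\langle f_k,w_k\rangle\to0$ whenever $f_k$ is bounded in $L^2$, $w_k\in W_c^{m,\infty}$ and $Dw_k$ is escaping.*

*Then $T=B^{-1}-A^{-1}$ satisfies $\|T\|_{\rm ess}=\kappa(B^{-1})$, and $A^{-1}T$ is compact.*

Remark 9 recovers [GG, Theorem 7.4] from the case $\rho=1$, $\psi=0$.

**What is new.** The new results are the endpoint conditions for arbitrary order and measurable $a$, the formulas for the essential norm and essential spectrum, the necessity statements, and Theorem 3. I claim no novelty for the sufficient condition in the scalar second order Euclidean case with $b$ bounded below, which overlaps with [OS, LV]. Manifolds outside (M) are not treated.

**Method.** The resolvent identity used in [GG] is unavailable here. Solutions for $B$ need not lie in $H^m$, and solutions for $A$ need not have finite $\mathfrak b$-energy. We therefore truncate both, using Lipschitz truncation as in [AF]. Testing with truncations and selecting a good level are ideas familiar from [Le, FMP]. Joint $L^1$ control of a conductivity and its inverse appears in [CO], for a boundary value problem on a bounded domain.

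## 2. Tools

Let $(x_j)_{j\ge1}$ be a maximal $1$-separated set. Choose a Borel partition $(Q_j)$ with $\mathbb B(x_j,\frac12)\subset Q_j\subset\mathbb B(x_j,1)$. Put $\mu_j=\mu(Q_j)$, $U_j=\mathbb B(x_j,3)$ and $U_j'=\mathbb B(x_j,4)$. By doubling, each $U'_j$ meets boundedly many $U'_i$, and these have measure comparable to $\mu_j$.

Take a partition of unity $\theta_j$, with $\theta_j$ vanishing off $\mathbb B(x_j,2)$. Take $0\le\zeta_j\le1$ equal to $1$ on $\mathbb B(x_j,2)$ and vanishing off $U_j$. We arrange that $|D\theta_j|+|D\zeta_j|\le C$. Set
$$\|f\|_{(1)}^2=\sum_j\mu_j(\operatorname{av}_{Q_j}|f|)^2,\qquad\|f\|_{(\infty)}^2=\sum_j\mu_j\sup_{Q_j}|f|^2 .$$
Then $\|f\|_{(1)}\le\|f\|\le\|f\|_{(\infty)}$ and $\int|f||f'|\le\|f\|_{(1)}\|f'\|_{(\infty)}$. Replacing $Q_j$ by $U_j$ gives equivalent norms. If $f_j$ vanishes off $U_j$, then $\|\sum f_j\|^2\le C\sum\|f_j\|^2$ in each of these three norms.

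A sequence is escaping exactly when it is bounded in $\|\cdot\|_{(\infty)}$ and tends to $0$ in $L^\infty_{\rm loc}$. Let $\Phi_k$ be escaping, let $\epsilon_j\to0$, and let $\omega\ge0$ be weakly vanishing. Treating finitely many $j$ separately gives
$$\sum_j\mu_j\epsilon_j\sup_{U_j}|\Phi_k|^2\to0,\qquad\|\omega^{1/2}\Phi_k\|\to0,\tag{1}$$
$$\sup_j\operatorname{av}_{Q_j}(1_N\omega)\to0\quad\text{uniformly as }\operatorname{dens}N\to0.\tag{2}$$

For $y\in L^2$ and $\varepsilon>0$, let $N=\bigcup_j\{x\in Q_j:|y(x)|>C\varepsilon^{-1}\operatorname{av}_{Q_j}|y|\}$. Chebyshev's inequality gives
$$\operatorname{dens}N\le\varepsilon,\qquad\|1_{X\setminus N}\,y\|\le C\varepsilon^{-1}\|y\|_{(1)}.\tag{3}$$

For $r\le1$ and $l\ge1$, define the sublinear operators
$$M_rf(x)=(\operatorname{av}_{\mathbb B(x,r)}|f|^p)^{1/p},\qquad M_*f=\sup_{r\le1}M_rf,\qquad I_lf=\sum_{k\ge0}2^{-kl}M_{2^{-k}}f .$$
Put $u^\circ(x)=\operatorname{av}_{\mathbb B(x,\sigma)}|u|$.

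**Lemma 5.** *For $u\in W^{m,p}_{\rm loc}$, almost everywhere*
$$|u|\le C(I_m\nabla^mu+u^\circ),\qquad|Du|\le|\nabla^mu|+C(I_1\nabla^mu+u^\circ).\tag{4}$$
*The operators $I_l$ are bounded on $L^p$ and $L^2$. There is a function $\varpi$, with $\varpi(\varepsilon)\to0$ as $\varepsilon\to0$, such that for $\operatorname{dens}N\le\varepsilon$ and $u\in H^m$,*
$$\|1_NI_lf\|\le\varpi(\varepsilon)\|f\|,\quad\|1_Nu\|\le\varpi(\varepsilon)\|Du\|,\quad\|u\|\le\varpi(\varepsilon)\|Du\|+C\varepsilon^{-1}\|u\|_{(1)}.\tag{5}$$

*Proof.* In (E), Sobolev's integral representation (the averaged Taylor formula) gives, for $l<m$,
$$|\nabla^lu(x)|\le Cu^\circ(x)+C\int_{\mathbb B(x,1)}|x-y|^{m-l-n}|\nabla^mu(y)|\,dy.$$
Dyadic decomposition yields (4). In (M), telescoping the Poincaré inequality gives, at Lebesgue points and for $r\le1$,
$$|u(x)-\operatorname{av}_{\mathbb B(x,\sigma r)}u|\le C\sum_{k\ge0}2^{-k}r\,M_{2^{-k}r}\nabla u(x).\tag{6}$$
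Taking $r=1$ yields (4).

By Jensen, Fubini and doubling, $M_r$ is bounded on $L^p$ and $L^2$ uniformly in $r$. On $Q_j$ we also have $M_rf\le Cr^{-\nu/2}(\operatorname{av}_{U_j}|f|^2)^{1/2}$. Hence
$$\|1_NI_lf\|\le C\sum_k2^{-k}\min(1,2^{k\nu/2}\varepsilon^{1/2})\|f\|,$$
which gives the first inequality in (5). The second follows from (4) and $u^\circ\le CI_1u$. The third follows from the second and (3). ∎

**Lemma 6 (truncation).** *Let $u\in W^{m,p}$ vanish off $\mathbb B(x_j,2)$, and let $\ell>0$. Then $u=g+h$, with $g,h$ vanishing off $U_j$ and*
$$|Dg|\le C\ell,\qquad\int|Dh|\le C\ell^{1-p}\int_{\{|Du|>\ell\}}|Du|^p.$$

*Proof.* Multiplying both pieces by $\zeta_j$ gives the support condition, so we may ignore it.

In (E), the theorem of DeVore and Scherer [DS] states that for $t>0$,
$$\inf_{u=h+g}\big(\|Dh\|_{L^1}+t\|Dg\|_{L^\infty}\big)\le C\int_0^t|Du|^*(\tau)\,d\tau,$$
where $*$ denotes decreasing rearrangement. The last integral is at most $t\ell+e$, with $e=\int_{\{|Du|>\ell\}}|Du|$. Take $t=e/\ell$ if $e>0$, and take $g=u$ if $e=0$.

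In (M), let $\Omega=\{(M_*Du)^p>2\ell^p\}$. The weak type maximal inequality, applied to $|Du|^p1_{\{|Du|>\ell\}}$, gives
$$\mu(\Omega)\le C\ell^{-p}\int_{\{|Du|>\ell\}}|Du|^p.$$
Let $x,y\notin\Omega$ be Lebesgue points at distance $r$. Then $|u(x)|\le C\ell$ and $|u(x)-u(y)|\le C\ell r$. For $r>\sigma/2$ the second bound follows from the first. For $r\le\sigma/2$, use (6) and compare the averages over $\mathbb B(y,r)\subset\mathbb B(x,2r)$ by the Poincaré inequality.

Extend the real and imaginary parts of $u$ from these points by McShane's theorem, and truncate their values. This gives $g$ with $|Dg|\le C\ell$. Since $D(u-g)=0$ almost everywhere off $\Omega$,
$$\int|D(u-g)|\le\int_{\{|Du|>\ell\}}|Du|+C\ell\mu(\Omega),$$
which proves the claim. ∎

## 3. Two decompositions

In this section $A$, $\rho$ and $\psi$ are as in Theorem 4.

**Proposition 7.** *For each $\delta>0$ there is $C_\delta$ with the following property. Let $f\in L^2$, $v=(A^*)^{-1}f$ and $\tau_j=(\operatorname{av}_{U_j}|Dv|^2)^{1/2}$. Then there is $w\in W_c^{m,\infty}$ with*
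$$\|D(v-w)\|\le\delta\|f\|,\qquad|Dw|\le C_\delta\sum_j\tau_j1_{U_j}.$$

*Proof.* Let $\|f\|=1$, so that $\sum\mu_j\tau_j^2\le C$. Discard the indices with $\tau_j=0$. Put $G_j=|D(\theta_jv)|/\tau_j$, so that $\operatorname{av}_{U_j}G_j^2\le C$. For $t>0$ set
$$e_j(t)=t^{2-p}\operatorname{av}_{U_j}\big(G_j^p1_{\{G_j>t\}}\big).$$
Then $e_j\le C$, and Fubini gives
$$\int_0^\infty e_j(t)\frac{dt}t=\frac{\operatorname{av}_{U_j}G_j^2}{2-p}\le C.$$
So for each $L>1$ there is $t\in[L,L^2]$ with $\sum\mu_j\tau_j^2e_j(t)\le C/\log L$.

Split $\theta_jv=g_j+h_j$ by Lemma 6 at level $t\tau_j$. Then $t\operatorname{av}_{U_j}|Dh_j|\le C\tau_je_j(t)$. Since $e_j^2\le Ce_j$, the sums $g=\sum g_j$ and $h=\sum h_j=v-g$ satisfy
$$\|Dg\|_{(\infty)}\le Ct,\qquad t\|Dh\|_{(1)}\le C(\log L)^{-1/2}.$$
In particular $g,h\in H^m$. We have $\mathfrak a[h]=\langle h,f\rangle-\mathfrak a(h,g)$. By coercivity and (5), for $0<\varepsilon<1$,
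$$c\|Dh\|^2\le\|h\|+C\|Dh\|_{(1)}\|Dg\|_{(\infty)}\le\varpi(\varepsilon)\|Dh\|+C\varepsilon^{-1}(\log L)^{-1/2}.$$
Choose $\varepsilon$ and then $L$, independently of $f$, so that this forces $\|Dh\|\le\delta/2$. The series $\sum g_j$ converges in $H^m$, and we take $w$ to be a sufficiently long partial sum. ∎

For $u\in W^{m,1}_{\rm loc}$ put $F=(1+\psi)^{-1/2}|\nabla^mu|$ and $\mathcal N(u)=\|F\|+\|\rho^{1/2}u\|$.

**Proposition 8.**

(a) *We have $\|u^\circ\|_{(\infty)}\le C\mathcal N(u)$ and $\|Du\|_{(1)}\le C\mathcal N(u)$.*

(b) *If $\mathcal N(u_k)$ is bounded, then $u_k=g_k+h_k$, where $g_k$ is bounded in $H^m$ and, for every escaping sequence $\Phi_k$,*
$$\int\big(|Dh_k|+|\rho-1||u_k|\big)|\Phi_k|\to0.$$

*Proof.* (a) Assume $\mathcal N(u)<\infty$. Since $\frac1p=\frac12+\frac1{2q}$, Hölder's inequality gives $M_1\nabla^mu(x)\le C(\operatorname{av}_{\mathbb B(x,1)}F^2)^{1/2}$. In particular $u\in W^{m,p}_{\rm loc}$.

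Let $O=\mathbb B(x,\sigma)$. By the Poincaré inequality there is a polynomial $P$ of degree less than $m$ (a constant in (M)) with $\operatorname{av}_O|u-P|\le CM_1\nabla^mu(x)$. It satisfies
$$\sup_O|P|\le C\operatorname{av}_O|P|\le C(u^\circ+M_1\nabla^mu)(x).$$
With $Z=\{\rho<\delta\}$ we have
$$u^\circ(x)\le\delta^{-1/2}\operatorname{av}_O(\rho^{1/2}|u|)+\operatorname{av}_O|u-P|+C(\operatorname{dens}Z)\sup_O|P|.$$
Since $\rho>0$ and $\rho-1$ is weakly vanishing, $\operatorname{dens}Z\to0$ as $\delta\to0$. Fix $\delta$ small enough to absorb $u^\circ(x)$ on the left. Then
$$u^\circ(x)^2\le C\operatorname{av}_{\mathbb B(x,1)}(\rho|u|^2+F^2),$$
which gives the first bound.

By (4), $|Du|\le C(F_1+F_2)$, where
$$F_1=F+I_1F+u^\circ,\qquad F_2=\psi^{1/2}F+I_1(\psi^{1/2}F).$$
Put $s_j^2=\operatorname{av}_{U'_j}F_1^2$ and $\eta_j=(\operatorname{av}_{U_j'}\psi^q)^{1-p/2}$, so that $\eta_j\to0$. The values of $I_1f$ on $U_j$ depend only on $f|_{U'_j}$. Lemma 5 and Hölder's inequality therefore give
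$$\sum_j\mu_js_j^2\le C\mathcal N(u)^2,\qquad\operatorname{av}_{U_j}F_2^p\le C\eta_js_j^p.\tag{7}$$
This gives the second bound.

(b) Put $t_j=(\eta_j+1/j)^{-1/(2-p)}$. These numbers do not depend on $u$, tend to infinity, and satisfy $t_j^{2-p}\eta_j\le1$.

If $s_j=0$, then $\theta_ju=0$. Otherwise split $\theta_ju=g^j+h^j$ by Lemma 6 at level $\ell=t_js_j$. The function $G=|D(\theta_ju)|$ is at most $C\max(F_1,F_2)$, so
$$G^p1_{\{G>\ell\}}\le C(F_2^p+\ell^{p-2}F_1^2).$$
Hence, by (7),
$$\operatorname{av}_{U_j}|Dh^j|\le C\ell^{1-p}(\eta_js_j^p+\ell^{p-2}s_j^2)\le Cs_j/t_j.$$
Next, $|Dg^j|\le C\min(\ell,\,F_1+F_2+|Dh^j|)$. It follows that
$$\operatorname{av}_{U_j}|Dg^j|^2\le C\operatorname{av}_{U_j}\big(F_1^2+\ell^{2-p}F_2^p+\ell|Dh^j|\big)\le Cs_j^2.$$
Thus $g=\sum g^j$ and $h=\sum h^j$ satisfy $\|Dg\|\le C\mathcal N(u)$ and
$$\int|Dh||\Phi|\le C\mathcal N(u)\Big(\sum_j\mu_jt_j^{-2}\sup_{U_j}|\Phi|^2\Big)^{1/2}.$$
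Considering $\rho\ge1$ and $\rho<1$ separately, we also have
$$|\rho-1||u|\le|\rho-1|^{1/2}(\rho^{1/2}|u|+|g|)+|h|.$$
Apply these estimates to each $u_k$ and use (1). ∎

## 4. Proof of Theorem 4

The main step is the implication
$$f_k\rightharpoonup0\text{ in }L^2\quad\Longrightarrow\quad\|Tf_k\|_{(1)}\to0.\tag{8}$$

**Step 1: local convergence.** Let $u_k=u_{f_k}$ and $y_k=Tf_k$. By (W1), $\mathcal N(u_k)$ is bounded, so $u_k$ is bounded in $W^{m,1}_{\rm loc}$. By Rellich's theorem, every subsequence has a further subsequence converging almost everywhere. Its limit is $0$, because $\rho^{1/2}u_k\rightharpoonup0$ in $L^2$.

Being bounded in $L^2$, the sequence $\rho^{1/2}u_k$ therefore tends to $0$ in $L^1_{\rm loc}$. So does $A^{-1}f_k$, and hence so does $y_k$. Consequently
$$\Phi_k=\sum_j(\operatorname{av}_{Q_j}|y_k|)\,1_{Q_j}\frac{y_k}{|y_k|}\qquad(0/0=0)$$
is escaping. It satisfies $\langle y_k,\Phi_k\rangle=\|y_k\|_{(1)}^2$.

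**Step 2: the dual solutions.** Let $v_k=(A^*)^{-1}\Phi_k$, so that $v_k\rightharpoonup0$ in $H^m$. Fix $\zeta=\zeta_j$. By Leibniz's rule and Rellich's theorem, $D(\zeta^iv_k)-\zeta^iDv_k\to0$ in $L^2$ for $i=1,2$. Therefore
$$\mathfrak a[\zeta v_k]=\mathfrak a(\zeta^2v_k,v_k)+o(1)=\langle\zeta^2v_k,\Phi_k\rangle+o(1)\to0.$$
So $Dv_k\to0$ in $L^2_{\rm loc}$. Given $\delta>0$, Proposition 7 now provides $w_k\in W_c^{m,\infty}$ such that $\|D(v_k-w_k)\|\le C\delta$ and $Dw_k$ is escaping.

**Step 3: comparison.** Write $u_k=g_k+h_k$ as in Proposition 8. Since $g_k\in H^m$, we have $\langle g_k,\Phi_k\rangle=\mathfrak a(g_k,v_k)$. Also $\langle A^{-1}f_k,\Phi_k\rangle=\langle f_k,v_k\rangle$. Hence
$$\begin{aligned}\|y_k\|_{(1)}^2={}&\langle(\rho^{1/2}-1)u_k+h_k,\Phi_k\rangle-\mathfrak a(h_k,w_k)\\&+\mathfrak a(u_k,w_k)-\langle f_k,w_k\rangle\\&+\mathfrak a(g_k,v_k-w_k)-\langle f_k,v_k-w_k\rangle.\end{aligned}$$
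The first line tends to $0$ by Proposition 8(b), since $|\rho^{1/2}-1|\le|\rho-1|$. The second tends to $0$ by (W2). The third has modulus at most $C\delta$, with $C$ independent of $\delta$. This proves (8).

**Step 4: the essential norm.** The seminorm $\kappa$ is dominated by the operator norm and vanishes on operators of rank one. It therefore vanishes on compact operators, and $\kappa(T)\le\|T\|_{\rm ess}$. By (5), $\kappa(A^{-1})=\kappa((A^*)^{-1})=0$. In particular $\kappa(T)=\kappa(B^{-1})$.

Let $f_k\rightharpoonup0$ be unit vectors and let $\varepsilon>0$. By (8) and (3), there are sets $N_k$ of density at most $\varepsilon$ with $\|Tf_k-1_{N_k}Tf_k\|\to0$. Letting $\varepsilon\to0$ gives
$$\limsup\|Tf_k\|\le\kappa(T),\qquad\limsup\|A^{-1}Tf_k\|\le\kappa((A^*)^{-1})\|T\|=0.$$
The first inequality gives $\|T\|_{\rm ess}\le\kappa(T)$. The second shows that $A^{-1}T$ is compact. ∎

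**Remark 9 (recovering [GG, Theorem 7.4]).** Take $A=\Delta_a-z$ and $B=\Delta_b-z$ as in that theorem, with $\rho=1$ and $\psi=0$. Then $B^{-1}:L^2\to H^m$ is bounded, which gives (W1) and $\kappa(B^{-1})=0$. The hypotheses there give
$$|\mathfrak a(u_f,w)-\langle f,w\rangle|\le C\|f\|\big(\|\xi\nabla^mw\|+\|Kw\|_{H^{-m}}\big),$$
with $\xi$ bounded and weakly vanishing and $K:H^m\to H^{-m}$ compact. This implies (W2).

That theorem also allows $\mathsf a$ to be a bounded "decay preserving" operator instead of a function. Theorem 4 with $\rho=1$, $\psi=0$ holds in that generality too, as follows.

Put $S=D(A^*)^{-1}$. By [GG, Lemma 7.1 and Proposition 2.16], $1_NS$ is compact whenever $1_N$ is weakly vanishing. This gives the local convergence in Step 2. It also gives $\kappa(S)=0$. Otherwise there would be bounded sets $N_i$ with $\operatorname{dens}N_i\le2^{-i}$ and $\|1_{N_i}S\|\ge c>0$. For $N=\bigcup N_i$, the operator $1_NS$ would then be compact with $\kappa(1_NS)\ge c$, which is impossible.

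In the proof of Proposition 7, Lemma 6 and the bound $|Dh_j|\le\tau_j(G_j+Ct)$ give $\|Dh_j\|^2\le C\int_{\{G_j>t\}}|Dv|^2$. The set $\bigcup_j\{G_j>t\}$ has density at most $Ct^{-2}$, so that proposition follows from $\kappa(S)=0$. In Step 3 take $g_k=u_k$ and $h_k=0$.

## 5. Proof of Theorem 1

**Verification of (W1) and (W2).** Put $\psi=|b^{-1}-a^{-1}|$, $\omega=|b-a|+\psi$ and $b_0=\operatorname{Re}b$. The function $\omega$ is weakly vanishing. Write $b=b_0^{1/2}(1+i\tau)b_0^{1/2}$ with $\tau$ Hermitian and $|\tau|\le\gamma$. Then
$$|b_0^{-1}|\le(1+\gamma^2)|b^{-1}|\le C(1+\psi),\qquad|b_0^{-1/2}b^*|^2\le C|b|.\tag{9}$$
So $\mathcal N(u)\le C\|u\|_V$. By Proposition 8(a) and Fatou's lemma, $V_{\max}$ is complete. The Lax–Milgram lemma gives $\|u_f\|_V\le\|f\|$, and (W1) follows.

Next, $|b_0^{-1/2}(b-a)^*|^2\le C\omega$. Indeed, by (9) the left side is at most $C\omega^2$ where $\omega\le1$, and at most $C(1+\omega)$ everywhere. For $u=u_f$ and $w\in W_c^{m,\infty}$ we obtain
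$$|\mathfrak a(u,w)-\langle f,w\rangle|=|(\mathfrak a-\mathfrak b)(u,w)+\langle f,(\rho^{1/2}-1)w\rangle|\le C\|f\|\,\big\|(\omega+|\rho-1|)^{1/2}Dw\big\|+\int|\rho-1||u||w|.$$
Now (W2) follows from (1) and Proposition 8(b). The same argument applies to $a^*,b^*$. So Theorem 4 and (8) hold for both $T$ and $T^*$.

**(b)** The equality is Theorem 4. We have $B^{-1}=J(1+iS)^{-1}J^*$, with $S$ self-adjoint on $V$ and $\|S\|\le\gamma$. Since $\|(1+iS)^{-1}\|\le1$ and $\operatorname{Re}(1+iS)^{-1}\ge(1+\gamma^2)^{-1}$,
$$(1+\gamma^2)^{-1}\|1_NJ\|^2\le\|1_NB^{-1}1_N\|\le\|1_NJ\|^2.$$
The left inequality gives the lower bound in (b).

For the upper bound, suppose $t=\|T\|_{\rm ess}>0$. Choose unit vectors $f_k\rightharpoonup0$ with $(T^*T-t^2)f_k\to0$, and put $y_k=Tf_k$. Then $\|y_k\|\to t$. By (8), $\|y_k\|_{(1)}\to0$ and $\|T^*y_k\|_{(1)}\to0$, so also $\|f_k\|_{(1)}\to0$. Applying (3) to $|f_k|+|y_k|$ gives
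$$t^2=\lim\langle Tf_k,y_k\rangle\le t\sup_{\operatorname{dens}N\le\varepsilon}\|1_NT1_N\|\le t\sup_{\operatorname{dens}N\le\varepsilon}\big(\|1_NJ\|^2+\|1_NA^{-1}\|\big).$$
Letting $\varepsilon\to0$ gives $t\le1/\Lambda$.

**(a)** Both $A^{-1}T$ and $TA^{-1}$ are compact. So, modulo compact operators,
$$1-\lambda B^{-1}\equiv(1-\lambda A^{-1})(1-\lambda T)\equiv(1-\lambda T)(1-\lambda A^{-1}).$$
A product of commuting elements of the Calkin algebra is invertible exactly when both factors are. This gives the decomposition, with $\Sigma=\{\lambda\ne0:1/\lambda\in\sigma_{\rm ess}(T)\}$. By (b), $|\lambda|\ge\Lambda$ on $\Sigma$.

In the Hermitian case, $T$ is self-adjoint with essential norm $1/\Lambda$, and $\Sigma\subset\sigma(B)\subset[1,\infty)$. Hence $\min\Sigma=\Lambda$ if $\Lambda<\infty$.

**(c)** Let $\|u\|_V\le1$. By (9), $|\nabla^mu|=\alpha f$ with $\alpha=|b^{-1}|^{1/2}$ and $\|f\|\le C$.

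*Case 1.* Tile $\mathbb R^n$ by cubes $Q$ of side $\ell\le1$. Let $P_Q$ be the $L^2(Q)$-projection of $u$ onto the polynomials of degree less than $m$. Since $n\le2m$, we have $W^{m,1}(Q)\subset L^2(Q)$, and
$$\|u-P_Q\|_{L^2(Q)}\le C\ell^{m-n/2}\|\nabla^mu\|_{L^1(Q)}\le C\Big(\int_Q|b^{-1}|\Big)^{1/2}\|f\|_{L^2(Q)}.$$
Also $\sup_Q|P_Q|\le C\ell^{-n/2}\|u\|_{L^2(Q)}$. Summing over the cubes gives
$$\|1_Nu\|^2\le C\sup_Q\int_Q|b^{-1}|+C\ell^{-n}\operatorname{dens}N.$$
By (2), the first term tends to $0$ with $\ell$. Hence $\kappa(J)=0$.

*Case 2.* Increase $\nu$ so that $\frac1s+\frac1r=\frac{2m}\nu$. Define $\frac1{s_0}=\frac12+\frac1{2s}$ and $\frac1{s_1}=\frac12-\frac1{2r}$. Then
$$p<s_0<\frac\nu m,\qquad\frac1{s_1}=\frac1{s_0}-\frac m\nu .$$
We use Hedberg's argument [He], taking norms on $U_j$ with respect to $\mu/\mu_j$. On $Q_j$ we have $M_\ell\varphi\le\min(M_*\varphi,\,C\ell^{-\nu/s_0}\|\varphi\|_{s_0})$. Summing over dyadic $\ell$ gives
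$$I_m\varphi\le C(M_*\varphi)^{s_0/s_1}\|\varphi\|_{s_0}^{1-s_0/s_1}.$$
By the maximal theorem, $I_m:L^{s_0}(U_j)\to L^{s_1}(Q_j)$ is bounded uniformly in $j$. The same holds for nearby pairs of exponents obeying the same relation. Marcinkiewicz interpolation [BS, Chapter 4] then gives a uniform bound between the Lorentz spaces $L^{s_0,2}$ and $L^{s_1,2}$.

Hölder's inequality for Lorentz spaces [ON] gives $L^{2s,\infty}\cdot L^2\subset L^{s_0,2}$ and $L^{2r,\infty}\cdot L^{s_1,2}\subset L^2$. Summing over $j$, we get for all nonnegative $\alpha_1,\alpha_2$
$$\|\alpha_2I_m(\alpha_1f)\|\le C[\alpha_2]_{2r}[\alpha_1]_{2s}\|f\|.\tag{10}$$
Here $[\varphi]_k=\sup_tt(\operatorname{dens}\{\varphi>t\})^{1/k}$ and $[\varphi]_\infty=\sup\varphi$.

Put $\beta=\rho^{1/2}$, $\alpha'=\alpha1_{\{\alpha>L\}}$ and $\beta'=\beta1_{\{\beta>L\}}$. By hypothesis, $[\alpha]_{2s}$ and $[\beta]_{2r}$ are finite, while $[\alpha']_{2s}$ and $[\beta']_{2r}$ tend to $0$ as $L\to\infty$. By (4),
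$$1_N|Ju|\le C\big(\beta'I_m(\alpha f)+\beta I_m(\alpha'f)+L^21_NI_mf+1_N\beta u^\circ\big).$$
By (10), the first two terms are small in $L^2$ for large $L$, uniformly in $u$ and $N$. For fixed $L$, the third tends to $0$ uniformly as $\operatorname{dens}N\to0$, by (5). So does the fourth, by (2) and Proposition 8(a). Hence $\kappa(J)=0$. ∎

## 6. Proof of Theorem 2

For Hermitian $b$, the Cauchy–Schwarz inequality gives
$$\langle B^{-1}f,f\rangle\ge|\langle f,Jw\rangle|^2/\mathfrak b[w]\qquad(0\ne w\in V).\tag{11}$$

**(a)** The operators are well defined without (H), since $\beta^{\pm1}\in L^1_{\rm loc}$ makes the maximal form closed and densely defined. The two conditions are invariant under local rearrangement, so Theorem 1 gives sufficiency. Conversely, assume that every local rearrangement gives a compact perturbation.

*Necessity of the first condition.* We use laminates, as in classical homogenization. Put $\beta_z^\pm=\int_{C_z}\beta^{\pm1}$, so that $\beta_z^+\beta_z^-\ge1$. Choose integers $k_z\ge(1+|z|)(1+\beta_z^++\beta_z^-)^2$. Let $b$ be a local rearrangement which on $C_z$ is a $1/k_z$-periodic function of $x_1$ alone.

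A real $1/k$-periodic function $\varphi$ of mean zero has a periodic primitive of mean zero bounded by $k^{-1}\int_0^1|\varphi|$. So for $\xi\in W^{1,1}$ supported in the interior of $C_z$,
$$\Big|\int(b^{\pm1}-\beta_z^\pm)\xi\Big|\le2\beta_z^\pm k_z^{-1}\|\partial_1\xi\|_{L^1}.\tag{12}$$

Fix a real nonzero $\chi\in C_c^\infty((0,1)^n)$. Put $\chi_z=\chi(\cdot-z)$, $f_z=A\chi_z$ and $u_z=B^{-1}f_z$. As $z\to\infty$, compactness gives
$$\|u_z-\chi_z\|\to0,\qquad\mathfrak b[u_z]=\langle f_z,u_z\rangle\to\mathfrak a[\chi].$$
Moreover $\|u_z\|_{W^{m,1}(C_z)}\le C_\chi(1+\beta_z^-)^{1/2}$. Integrating by parts in $x_2$ and using (12), we get
$$\begin{aligned}\mathfrak b[u_z]&\ge\int b\big(2\,\partial_2^mu_z\,\partial_2^m\chi_z-|\partial_2^m\chi_z|^2\big)\\&=\int b\big(2(-1)^mu_z\,\partial_2^{2m}\chi_z-|\partial_2^m\chi_z|^2\big)=\beta_z^+\big(\|\partial_2^m\chi\|^2+o(1)\big)+o(1).\end{aligned}$$
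Thus $\limsup\beta_z^+\le\mathfrak a[\chi]/\|\partial_2^m\chi\|^2$. Taking $\chi=\chi_0\cos(Lx_2)$ with $L\to\infty$ gives $\limsup\beta_z^+\le1$. In particular $1/\beta_z^-$ is bounded.

Next choose a periodic function $\Gamma_z(x_1)$ with $\Gamma_z^{(m)}=b^{-1}/\beta_z^--1$ on $C_z$ and $|\Gamma_z^{(l)}|\le2/k_z$ for $l<m$. Put $w_z=\chi_z+\Gamma_z\partial_1^m\chi_z\in V$. Up to a uniform error $O(1/k_z)$, the tensor $\nabla^mw_z$ equals $\nabla^m\chi_z$ with its entry $\partial_1^m\chi_z$ multiplied by $b^{-1}/\beta_z^-$. By (12),
$$\mathfrak b[w_z]=\|\chi\|^2+\frac{\|\partial_1^m\chi\|^2}{\beta_z^-}+\beta_z^+\big(\|\nabla^m\chi\|^2-\|\partial_1^m\chi\|^2\big)+o(1).$$
On the other hand,
$$0\le\mathfrak b[w_z-u_z]=\mathfrak b[w_z]-2\langle f_z,w_z\rangle+\mathfrak b[u_z]=\mathfrak b[w_z]-\mathfrak a[\chi]+o(1).$$
Together with $\limsup\beta_z^+\le1$, these two relations give $\limsup\beta_z^-\le1$.

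Hence $\int_{C_z}(\beta+\beta^{-1}-2)\to0$. The first condition follows from the Cauchy–Schwarz inequality and the identity
$$|\beta-1|+|\beta^{-1}-1|=(\beta+\beta^{-1}-2)^{1/2}(\beta+\beta^{-1}+2)^{1/2}.$$

*Necessity of the second condition.* If it fails, there are $c>0$, $t_i\to\infty$ and $z_i$ with
$$|C_{z_i}\cap\{\beta<1/t_i\}|\ge\ell_i^n,\qquad\ell_i=c\,t_i^{-1/2m}.$$
On each $C_z$, rearrange $\beta$ into a nondecreasing function $b$ of the sup-norm distance to the centre. Then $b\le1/t_i$ on a cube of side $\ell_i$.

Let $e_i$ be an $L^2$-normalized rescaling of a fixed bump function to that cube. Then $\mathfrak b[e_i]\le1+C\ell_i^{-2m}/t_i\le C'$, so $\langle B^{-1}e_i,e_i\rangle\ge1/C'$ by (11). But $e_i\rightharpoonup0$, and $\langle A^{-1}e_i,e_i\rangle\to0$ by (5). This contradicts compactness.

**(b)** We use soft inclusions, with the critical scaling familiar from high contrast media (cf. [HL]). Let $y_j=(4j,0,\dots,0)$, $r_j=4^{-j}$ and $O_j=\mathbb B(y_j,r_j)$. Let $e_j\in H_0^m(O_j)$ be a normalized first Dirichlet eigenfunction of the form $\|\nabla^mu\|^2$. Its eigenvalue is $\lambda_1r_j^{-2m}$, with $\lambda_1$ independent of $j$.

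Put $b=\epsilon_j:=(\lambda-1)r_j^{2m}/\lambda_1$ on $O_j$, and $b=a$ elsewhere. Since $\int_{O_j}|b^{-1}|^s=Cr_j^{n-2ms}$, the integrability claims and (H) hold.

Let $w\in V\subset H^m_{\rm loc}$. On the annulus $\mathbb B(y_j,2r_j)\setminus O_j$, subtract from $w$ its Poincaré polynomial, apply a rescaled Sobolev extension operator, and add the polynomial back. This gives $\tilde w$, equal to $w$ off $O_j$, with $\|\nabla^m\tilde w\|_{L^2(O_j)}\le C\|w\|_V$. Hence $\|\tilde w\|_{H^m(\mathbb B(y_j,1))}\le C\|w\|_V$, uniformly in $j$.

Since $w-\tilde w\in H_0^m(O_j)$, the eigenvalue equation and the Sobolev inequality give
$$|\mathfrak b(e_j,w)-\lambda\langle e_j,w\rangle|=|\epsilon_j\langle\nabla^me_j,\nabla^m\tilde w\rangle-(\lambda-1)\langle e_j,\tilde w\rangle|\le Cr_j^m\|w\|_V.$$
Taking $w=(1-\lambda B^{-1})e_j$ shows that $(1-\lambda B^{-1})e_j\to0$. The $e_j$ are orthonormal, so $\lambda\in\sigma_{\rm ess}(B)$. ∎

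## 7. Proof of Theorem 3

Take $a=1$ and define $b$ by $\langle b\xi,\xi\rangle_{\mathbf g}=\rho|\xi|^2_{\mathbf g'}$ for covectors $\xi$. Then $A=\Delta+1$ and $B^{-1}=\rho^{1/2}(\Delta'+1)^{-1}\rho^{-1/2}$.

**(a)** Here $b^{\pm1}$ and $\rho^{\pm1}$ are bounded, so (H) holds. Theorem 1(c), with $s$ large and $r=\infty$, shows that $B^{-1}-A^{-1}$ is compact.

If $\xi$ is bounded and weakly vanishing, then $\xi A^{-1}$ is compact, and hence so is $A^{-1}\xi$. Indeed, $\{|\xi|>\varepsilon\}$ is the union of a bounded set and a set of density at most $\varepsilon$, so Rellich's theorem and (5) apply. Taking $\xi=\rho^{\pm1/2}-1$ shows that $(\Delta'+1)^{-1}-A^{-1}$ is compact.

**(b)** One direction is (a). Suppose $1_N$ is not weakly vanishing. Then for every small $\varepsilon>0$ there are infinitely many $j$, with disjoint $U_j$, and sets $N_j\subset N\cap Q_j$ of measure $\varepsilon\mu_j$. Their union $N'$ has density at most $C\varepsilon$. Fix $\varepsilon$ so that $\|1_{N'}A^{-1}\|\le\frac14$.

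Let $\rho=R$ on $N'$ and $\rho=1$ elsewhere, and put $\mathbf g'=\rho^{2/n}\mathbf g$. (If $\mu$ is the volume of $\mathbf g$, then $\rho\mu$ is the volume of $\mathbf g'$.) Since $\nabla\zeta_j=0$ almost everywhere on $N'$, we have $\mathfrak b[\zeta_j]\le(C+R\varepsilon)\mu_j$, with $C$ independent of $R$.

The functions $f_j=\mu(N_j)^{-1/2}1_{N_j}$ are orthonormal. By (11), for large $R$,
$$\langle(\Delta'+1)^{-1}f_j,f_j\rangle=\langle B^{-1}f_j,f_j\rangle\ge\frac{R\varepsilon}{C+R\varepsilon}\ge\frac12 .$$
Since $\langle A^{-1}f_j,f_j\rangle\le\frac14$, the resolvent difference is not compact.

**(c)** Here $p=q=1$ and $\nu=n$, and $\rho$ is the ratio of the volume densities. If $\mathbf g'$ has eigenvalues $l_i^2$ relative to $\mathbf g$, then $\rho=\prod l_i$ and $b$ has eigenvalues $\rho\,l_i^{-2}$. All these numbers lie in $[L^{-n},L^n]$, so (H) holds.

By (2), applied to $L^{n^2}-1$, and Chebyshev's inequality, $L^n\in\mathcal W^n$. So Theorem 1(c) applies with $r=s=n$. ∎

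In the setting (M), part (a) contains [GG, Theorems 8.7, 8.8]. Their embedding hypothesis says that $1_F:H^1\to L^2$ is compact whenever $\mu(F)<\infty$. Testing it on $\mu_j^{-1/2}\zeta_j$ shows that $1_F$ is weakly vanishing, so their decay condition implies ours.
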